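\documentclass{llncs}

\usepackage{algorithm}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Supp}{\mathit{Supp}}
\newcommand{\Distr}{\mathcal{D}}
\newcommand{\vare}{\varepsilon}

\title{A Short Convergence Proof for \\
Strategy Improvement in Concurrent Safety Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a concurrent safety game, two players repeatedly choose simultaneous moves on a finite graph, and player~1 tries to keep the play inside a given set. The main result of Chatterjee, de~Alfaro and Henzinger (SODA 2009) is that strategy improvement approximates the value of such a game from below, and so provides a termination criterion. For the algorithm printed in that paper the convergence claim is false. Its authors later retracted it and established it for a modified algorithm.

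We give a short, self-contained proof of the result, with all the guarantees originally claimed, for a simpler algorithm. The algorithm has one kind of step: raise a set of states to a common level that player~1 can maintain for one round. A pigeonhole argument shows that some such step always recovers a fixed fraction of the remaining error. Hence the convergence is geometric, at a rate that depends on the game. Each iteration takes time polynomial in the size of the game and of the current strategy.
\end{abstract}

\section{Introduction}

A concurrent game is played in rounds on a finite set of states. In each round the two players choose moves at the same time, and the pair of moves determines a distribution on the next state. Player~1 has the \emph{safety} objective of remaining in a set $F$ forever, and player~2 has the \emph{reachability} objective of leaving $F$. The values of the two objectives add up to one~\cite{Eve57}. They can be irrational, so one asks for approximations. Value iteration~\cite{dAM04} and strategy improvement for the reachability player~\cite{CdAH06} both approach the safety value from above. A sequence that approaches it from below tells us when to stop.

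Chatterjee, de~Alfaro and Henzinger~\cite{CdAH09} proposed to obtain such a sequence by strategy improvement for the safety player. They claimed three guarantees: the strategies improve monotonically, a strategy that is not improved further is optimal, and the probabilities ensured by the strategies converge to the value. Their algorithm makes local improvements while it can, and otherwise makes a non-local improvement by solving an auxiliary turn-based game.

For that particular algorithm the third guarantee is false, because the local improvements may go on forever. The authors retracted the claim in~\cite{CdAH12}, and the journal version~\cite{CdAH13} keeps the safety algorithm only for turn-based games. The corrected theorem~\cite[Theorem~8]{CdAH12} gives the three guarantees for a modified algorithm, which restricts player~1 to probabilities with denominators at most $k$ and lets $k$ grow. This route needs the analysis of the local and non-local steps, including the recurrent classes of the induced Markov chains. It also needs the fact that the restricted strategies are nearly optimal for large $k$, which is derived in~\cite{CdAH09} from a continuity theorem of Solan~\cite{Sol03}. The auxiliary game is exponential in the number of moves, and \cite{CdAH12} asks whether it can be made polynomial.

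A second line of work repairs value iteration. Kelmendi, Kr\"amer, K\v{r}et\'{\i}nsk\'y and Weininger~\cite{KKKW18} \emph{deflate} certain end components of a turn-based game to the value of their best exit. An extension to concurrent games was proposed in~\cite{EKR19}. Grobelna, K\v{r}et\'{\i}nsk\'y and Weininger~\cite{GKW25} obtain converging bounds for concurrent games by analyzing a recursive hierarchy of end components and the strategies that leave them.

In this paper we prove the three guarantees for all concurrent safety games. Any correct proof has to change the algorithm of~\cite{CdAH09} (see Example~\ref{ex:counter}). We replace its two steps by a single step, which we call a \emph{lift}. One may also keep its two steps and add a lift to each iteration (Remark~\ref{rem:repair}). Besides standard facts on value iteration, which we reprove, the argument has one lemma (Lemma~\ref{lem:key}): a valuation that falls short of the value by $\Delta$ can be lifted by a fixed multiple of $\Delta$. Optimality on termination and convergence both follow in a few lines. The proof uses no auxiliary game, end components, discretization of strategies, or continuity theorem. It also gives a geometric rate of convergence, and lifts can be found without an exponential dependence on the number of moves.

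Several ingredients have precedents. Moving a set of states to a common level is the idea behind deflation~\cite{KKKW18}, and the convergence proofs in~\cite{KKKW18,GKW25} examine the states of largest error. Baldan, Eggert, K\"onig and Padoan~\cite{BEKP21} show that a non-greatest fixpoint of a non-expansive map can be increased on a suitable set, and they use this for strategy iteration. The passage to an extremal value class occurs in~\cite{CdAH09}. We add two things. A lift is defined by a one-round inequality alone, with no structural condition on the lifted set. And we select the states of \emph{nearly} largest error, cutting at a gap in the errors. This bounds the progress of every iteration, so we never have to analyze a limit of the iterates.

\section{Definitions}

\paragraph{Notation.}
We write $\Distr(A)$ for the set of probability distributions on a finite set $A$. For $\mu\in\Distr(A)$ and $f:A\to\mathbb{R}$, the support of $\mu$ is $\Supp(\mu)$, and $\mu\cdot f=\sum_{a\in A}\mu(a)f(a)$.

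\begin{definition}[Concurrent games]
A \emph{concurrent game structure} $G=\langle S,M,\Gamma_1,\Gamma_2,\delta\rangle$ has finite sets $S$ of states and $M$ of moves. At a state $s$, player~$j$ has a nonempty set $\Gamma_j(s)\subseteq M$ of moves. If the players choose $a\in\Gamma_1(s)$ and $b\in\Gamma_2(s)$, the next state is drawn from $\delta(s,a,b)\in\Distr(S)$.
\end{definition}

\noindent
Let $n=|S|$. For $x\in\Distr(\Gamma_1(s))$ put $\delta(s,x,b)=\sum_a x(a)\,\delta(s,a,b)$. The game is \emph{turn-based} if at each state one of the players has only one move.

\paragraph{Selectors and strategies.}
A \emph{strategy} for player~$j$ maps each finite sequence of states ending in $s$ to an element of $\Distr(\Gamma_j(s))$. A starting state $s$ and strategies $\pi_1,\pi_2$ define a probability measure $\Pr_s^{\pi_1,\pi_2}$ on infinite sequences $X_0,X_1,\ldots$ of states. A \emph{selector} $\xi$ for player~1 assigns to each state $s$ a distribution $\xi(s)\in\Distr(\Gamma_1(s))$. The \emph{memoryless} strategy $\overline{\xi}$ uses $\xi$ in every round.

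\paragraph{Valuations and objectives.}
A \emph{valuation} is a function $v:S\to[0,1]$, and valuations are compared pointwise. Fix a set $F\subseteq S$ of safe states and let $T=S\setminus F$. The event $\Safe(F)$ is that $X_k\in F$ for all $k$, and $\Reach(T)$ is its complement. Nothing that happens after a visit to $T$ matters, so we assume that the states of $T$ are absorbing. The \emph{value} of the game and the value of a selector $\xi$ are the valuations
\[
v^*(s)=\sup_{\pi_1}\inf_{\pi_2}\Pr\nolimits_s^{\pi_1,\pi_2}(\Safe(F)),
\qquad
v^{\xi}(s)=\inf_{\pi_2}\Pr\nolimits_s^{\overline{\xi},\pi_2}(\Safe(F)).
\]
Thus $v^\xi\le v^*$, and both vanish on $T$. The strategy $\overline{\xi}$ is \emph{optimal} if $v^\xi=v^*$, and \emph{$\vare$-optimal} if $v^\xi\ge v^*-\vare$.

\paragraph{The $\Pre$ operators.}
For a valuation $v$ and a selector $\xi$, let
\begin{align*}
\Pre_{1:\xi}(v)(s)&=\min_{b\in\Gamma_2(s)}\ \delta(s,\xi(s),b)\cdot v,\\
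\Pre_1(v)(s)&=\max_{x\in\Distr(\Gamma_1(s))}\ \min_{b\in\Gamma_2(s)}\ \delta(s,x,b)\cdot v.
\end{align*}
The second quantity is the value of a matrix game. A distribution $x$ that attains the maximum is \emph{optimal for $v$ at $s$}. Both operators are monotone. They are also non-expansive: changing $v$ by at most $\vare$ at every state changes the result by at most $\vare$.

\section{Markov Decision Processes and Value Iteration}

Fixing a selector $\xi$ turns $G$ into a \emph{Markov decision process} $G_\xi$. This is the game in which player~1 has a single move at each state and the transitions are $\delta(s,\xi(s),b)$. We say that $\xi$ \emph{certifies} a valuation $v$ if
\[
v=0\ \text{ on } T \qquad\text{and}\qquad v\le \Pre_{1:\xi}(v).
\]
\emph{Value iteration} starts from the indicator function $u_0$ of $F$ and sets $u_{k+1}=\Pre_1(u_k)$. The following facts are standard (see, e.g., \cite{dAM04}).

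\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\xi$ certifies $v$, then $v\le v^\xi$.
\item[(b)] The sequence $(u_k)$ decreases to $v^*$, and some selector $\xi^*$ certifies $v^*$.
\item[(c)] Every selector $\xi$ certifies $v^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under $\overline{\xi}$ and any strategy of player~2, the expectation of $v(X_k)$ is non-decreasing in $k$. Hence $v(s)\le \mathrm{E}_s[v(X_k)]\le\Pr_s(X_k\in F)$. Since $T$ is absorbing, the last term tends to $\Pr_s(\Safe(F))$.

(b) Since $T$ is absorbing, $u_1\le u_0$. By monotonicity $(u_k)$ decreases to a limit $u$, and by non-expansiveness $u=\Pre_1(u)$. A selector $\xi^*$ that is optimal for $u$ at every state certifies $u$, so $u\le v^*$ by~(a). Conversely, against any given strategy of player~1, player~2 can ensure $\Pr_s(X_k\in F)\le u_k(s)$. This follows by induction on $k$: player~2 first plays a move that minimizes the expectation of $u_{k-1}(X_1)$, and then uses the induction hypothesis. So $v^*\le u_k$ for all $k$, and $u=v^*$.

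(c) Apply (b) to the game $G_\xi$, whose value is $v^\xi$.
\qed
\end{proof}

By (a) and (c), $v^\xi$ is the greatest valuation certified by $\xi$. It is therefore computed by the linear program that maximizes $\sum_s v(s)$ over these valuations.

\section{Strategy Improvement for Safety Games}

We construct selectors $\gamma_0,\gamma_1,\ldots$ whose values $v_i=v^{\gamma_i}$ have the three properties required in~\cite{CdAH09}:
\begin{enumerate}
\item $v_i\le v_{i+1}$ for all $i$ (Theorem~\ref{thm:mono});
\item if $\gamma_{i+1}=\gamma_i$, then $v_i=v^*$ (Theorem~\ref{thm:opt});
\item $\lim_{i\to\infty}v_i=v^*$ (Theorem~\ref{thm:conv}).
\end{enumerate}
Write $v[U\mapsto c]$ for the valuation that equals $c$ on $U$ and agrees with $v$ elsewhere.

\begin{definition}[Lifts]
Let $\eta>0$. An \emph{$\eta$-lift} of a valuation $v$ is a pair $(U,c)$, with $\emptyset\neq U\subseteq F$ and $c\le 1$, such that
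\[
v(s)+\eta\ \le\ c\ \le\ \Pre_1\bigl(v[U\mapsto c]\bigr)(s)
\qquad\text{for all } s\in U.
\]
A \emph{lift} is an $\eta$-lift for some $\eta>0$.
\end{definition}

\noindent
The operator $\Pre_1$ is applied after the valuation has been raised, so the states of $U$ may rely on one another. This suits a safety objective, since a play that stays in $U$ forever is won by player~1. Note that an $\eta$-lift is also an $\eta'$-lift whenever $0<\eta'\le\eta$.

\subsection{The strategy improvement algorithm}

We first show why the algorithm of~\cite{CdAH09} must be changed. That algorithm starts from the uniform selector. At the states where $\Pre_1(v_i)(s)>v_i(s)$, it switches to a distribution optimal for $v_i$. It takes its non-local step only if there is no such state. The following is a variant of the counterexample in~\cite[Example~3]{CdAH12}. It is not used in the proofs.

\begin{example}\label{ex:counter}
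There are states $s_0,s_1,s_2$ and absorbing states $\top,\bot$, and only $\bot$ is unsafe.
\begin{itemize}
\item At $s_0$ both players choose from $\{1,2\}$. The pair $(1,1)$ leads to $\top$. The pair $(2,2)$ leads to $\top$ or $s_0$, with probability $1/2$ each. The other pairs lead to $\bot$.
\item At $s_1$ player~1 moves to $s_0$ or to $s_2$.
\item At $s_2$ player~2 moves to $s_1$, or tosses a fair coin between $\top$ and $\bot$.
\end{itemize}
By always moving from $s_1$ to $s_2$, player~1 is safe with probability at least $1/2$. Thus $v^*(s_1)\ge 1/2$.

Suppose that $\gamma_i$ is rational and is uniform at $s_1$, as is the case for $i=0$. Then $q=v_i(s_0)$ is rational. The matrix game at $s_0$ has value $\frac{1+q}{3+q}$, and its unique optimal distribution $(\frac{1+q}{3+q},\frac{2}{3+q})$ is rational. Lemma~\ref{lem:basic}(c) gives $q\le\frac{1+q}{3+q}$, that is, $q\le\sqrt2-1$. Both inequalities are strict because $q$ is rational. So the algorithm switches at $s_0$ and skips the non-local step. Since $q<1/2$, the best reply at $s_2$ is to return to $s_1$. Hence $v_i(s_1)=v_i(s_2)=q$, and there is no switch at $s_1$. By induction, $v_i(s_1)<\sqrt2-1<1/2$ for all $i$.

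In contrast, $(\{s_1,s_2\},1/2)$ is a lift of every one of these valuations.
\qed
\end{example}

\paragraph{Informal description of Algorithm~\ref{alg:lift}.}
Each iteration evaluates the current selector and finds an $\eta$-lift of its value, with $\eta$ as large as possible up to a factor of two. On the lifted set, player~1 switches to distributions that are optimal for the raised valuation. If the algorithm stops at iteration $i$, we put $\gamma_j=\gamma_i$ and $v_j=v_i$ for all $j>i$.

\begin{algorithm}[t]
\caption{Safety Strategy Improvement by Lifts}
\label{alg:lift}
\begin{tabbing}
aa \= aaa \= aaaa \= \kill
\> {\bf Input:} a concurrent game structure $G$ and a safe set $F$.\\[2pt]
\> 1. Let $\gamma_0$ be any selector.\\
\> 2. {\bf for} $i=0,1,2,\ldots$ {\bf do}\\
\>\> 2.1. Compute $v_i=v^{\gamma_i}$.\\
\>\> 2.2. {\bf if} $v_i$ has no lift, {\bf then return} $\overline{\gamma}_i$.\\
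\>\> 2.3. Let $\eta_i$ be the largest of $1,\frac12,\frac14,\ldots$ such that $v_i$ has an $\eta_i$-lift,\\
\>\>\> and let $(U_i,c_i)$ be such a lift.\\
\>\> 2.4. For $s\in U_i$, let $\gamma_{i+1}(s)$ be optimal for $v_i[U_i\mapsto c_i]$ at $s$.\\
\>\>\> For $s\notin U_i$, let $\gamma_{i+1}(s)=\gamma_i(s)$.
\end{tabbing}
\end{algorithm}

\begin{theorem}[Monotonicity of values]\label{thm:mono}
If Algorithm~\ref{alg:lift} does not stop at iteration $i$, then $v_{i+1}\ge v_i$, and $v_{i+1}(s)\ge v_i(s)+\eta_i$ for all $s\in U_i$.
\end{theorem}

\begin{proof}
Let $w=v_i[U_i\mapsto c_i]$. Then $w\ge v_i$ and $w=0$ on $T$. For $s\in U_i$ we have $w(s)=c_i\le\Pre_1(w)(s)=\Pre_{1:\gamma_{i+1}}(w)(s)$. For $s\notin U_i$, Lemma~\ref{lem:basic}(c) and monotonicity give
\[
w(s)=v_i(s)\le\Pre_{1:\gamma_i}(v_i)(s)\le\Pre_{1:\gamma_{i+1}}(w)(s).
\]
So $\gamma_{i+1}$ certifies $w$, and $v_{i+1}\ge w$ by Lemma~\ref{lem:basic}(a).
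\qed
\end{proof}

It remains to show that large lifts exist. Fix a selector $\xi^*$ that certifies $v^*$. Let $p$ be the least positive transition probability of $G_{\xi^*}$, and put $\kappa=(p/2)^n$. These objects appear only in the analysis.

\begin{lemma}\label{lem:key}
Let $v\le v^*$ be a valuation with $\Delta=\max_{s}(v^*(s)-v(s))>0$. Then $v$ has a $\kappa\Delta$-lift.
\end{lemma}

\begin{proof}
Write $v=v^*-\Delta+e$. The function $e$ is nonnegative, vanishes at some state, and equals $\Delta$ on $T$. It takes at most $n-1$ positive values, so it misses one of the $n$ disjoint open intervals
\[
(p\theta/2,\ \theta),\qquad \theta=(p/2)^j\Delta,\quad j=0,\ldots,n-1.
\]
Fix such a $\theta$ and let $D=\{s\in S\mid e(s)\le p\theta/2\}$. Then $\emptyset\ne D\subseteq F$, and $e\ge\theta$ outside $D$. Put
\[
r=\max_{s\in D}v^*(s),\qquad U=\{s\in D\mid v^*(s)=r\},\qquad c=r-\Delta+p\theta.
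\]
We show that $(U,c)$ is a $\kappa\Delta$-lift. We have $c\le r\le1$, and for $s\in U$,
\[
c-v(s)=p\theta-e(s)\ge p\theta/2\ge\kappa\Delta.
\]
In particular, $w=v[U\mapsto c]$ satisfies $w\ge v$. Now let $s\in U$ and $b\in\Gamma_2(s)$, and let $\mu=\delta(s,\xi^*(s),b)$. Since $\xi^*$ certifies $v^*$, we have $\mu\cdot v^*\ge r$. There are two cases.
\begin{enumerate}
\item Suppose $\Supp(\mu)\subseteq D$. Then $v^*\le r$ on $\Supp(\mu)$, so $\mu\cdot v^*\ge r$ forces $\Supp(\mu)\subseteq U$. Hence $\mu\cdot w=c$.
\item Otherwise $\mu$ gives probability at least $p$ to a state where $e\ge\theta$. Hence
\[
\mu\cdot w\ \ge\ \mu\cdot v\ =\ \mu\cdot v^*-\Delta+\mu\cdot e\ \ge\ r-\Delta+p\theta\ =\ c.
\]
\end{enumerate}
Thus $\Pre_1(w)(s)\ge\Pre_{1:\xi^*}(w)(s)\ge c$ for all $s\in U$.
\qed
\end{proof}

\begin{theorem}[Optimality on termination]\label{thm:opt}
Algorithm~\ref{alg:lift} stops at iteration $i$ if and only if $v_i=v^*$. In particular, if $\gamma_{i+1}=\gamma_i$, then $\overline{\gamma}_i$ is optimal.
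\end{theorem}

\begin{proof}
If $v_i\ne v^*$, then $v_i$ has a lift by Lemma~\ref{lem:key}. If $v_i$ has a lift, then Theorem~\ref{thm:mono} gives $v_i(s)<v_{i+1}(s)\le v^*(s)$ for some $s$, so $v_i\neq v^*$ and $\gamma_{i+1}\ne\gamma_i$.
\qed
\end{proof}

\begin{theorem}[Convergence]\label{thm:conv}
For all $i\ge0$ and $s\in S$,
\[
0\ \le\ v^*(s)-v_i(s)\ \le\ n\Bigl(1-\frac{\kappa}{2n}\Bigr)^{i}.
\]
Hence $\lim_{i\to\infty}v_i=v^*$, and for every $\vare>0$ the memoryless strategy $\overline{\gamma}_i$ is $\vare$-optimal for all large $i$.
\end{theorem}

\begin{proof}
Let $g_i=\sum_s(v^*(s)-v_i(s))$. The terms are nonnegative, and $g_0\le n$. If $g_i=0$, then $g_{i+1}=0$. Otherwise some term is at least $g_i/n$, so $v_i$ has a $(\kappa g_i/n)$-lift by Lemma~\ref{lem:key}. Therefore $\eta_i\ge\kappa g_i/(2n)$, and Theorem~\ref{thm:mono} gives $g_{i+1}\le g_i-\eta_i\le(1-\frac{\kappa}{2n})\,g_i$.
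\qed
\end{proof}

\begin{remark}\label{rem:repair}
The proof of Theorem~\ref{thm:conv} is unaffected if, between two lifts, the selector is changed in any way that does not decrease its value. Both steps of~\cite{CdAH09} are of this kind. They replace some distributions of the current selector $\gamma$ by distributions optimal for $v^\gamma$, so the new selector still certifies $v^\gamma$, and Lemma~\ref{lem:basic}(a) applies. The convergence theorem of~\cite{CdAH09} therefore becomes true once steps 2.1--2.4 are added to each iteration of its algorithm.
\end{remark}

\medskip\noindent{\bf Complexity.}
The three properties are now proved, for arbitrary real transition probabilities. We next show how to carry out steps 2.2 and 2.3 on rational input, with numbers written in binary.

\begin{lemma}\label{lem:compute}
Let the transition probabilities and the entries of a valuation $v$ be rational, with common denominator $N$, and let $m=|M|$.
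\begin{enumerate}
\item[(a)] Given a rational $\eta>0$, one can find an $\eta$-lift of $v$, or decide that none exists, by solving $O(n^3)$ matrix games.
\item[(b)] If $v$ has a lift, then it has a $\lambda$-lift for $\lambda=((m+1)N^2)^{-(m+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\Pre_1$ is non-expansive, an $\eta$-lift $(U,c)$ remains one when $c$ is lowered to $\eta+\max_{t\in U}v(t)$. So it suffices to try the at most $n$ levels $c=v(t)+\eta$ with $c\le1$. For each, start from $Y=\{s\in F\mid v(s)+\eta\le c\}$. While some $s\in Y$ has $\Pre_1(v[Y\mapsto c])(s)<c$, delete it from $Y$. If the final set $Y$ is nonempty, then $(Y,c)$ is an $\eta$-lift. Conversely, let $(U,c)$ be an $\eta$-lift. Initially $U\subseteq Y$, and this inclusion implies $v[U\mapsto c]\le v[Y\mapsto c]$. So no state of $U$ is ever deleted.

(b) Let $(U,c)$ be a lift, let $r=\max_{t\in U}v(t)<c$, and let $z=v[U\mapsto r]$. Fix $s\in U$ and a distribution $x_0$ optimal for $v[U\mapsto c]$ at $s$. Let $B$ be the set of moves $b\in\Gamma_2(s)$ with $\delta(s,x_0,b)(U)=1$. For $b\in\Gamma_2(s)\setminus B$ and $\mu=\delta(s,x_0,b)$, we have $\mu\cdot z\ge c-(c-r)\mu(U)>r$. Consider the linear program that maximizes $y$ over $x\in\Distr(\Gamma_1(s))$ and $0\le y\le1-r$, subject to
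\[
\delta(s,x,b)(U)=1\ \ (b\in B),\qquad
\delta(s,x,b)\cdot z\ge r+y\ \ (b\in\Gamma_2(s)\setminus B).
\]
Its optimum is positive, as $x_0$ shows, and is attained at a vertex. There are at most $m+1$ variables. After multiplication by $N^2$, all coefficients are integers of absolute value at most $N^2$. By Cramer's rule the optimum is at least $1/((m+1)!\,N^{2(m+1)})\ge\lambda$. Hence $r+\lambda\le1$, and an optimal $x$ shows that $\Pre_1(v[U\mapsto r+\lambda])(s)\ge r+\lambda$. This holds for each $s\in U$, so $(U,r+\lambda)$ is a $\lambda$-lift.
\qed
\end{proof}

Steps 2.2 and 2.3 thus amount to applying~(a) with $\eta=2^{-k}$ for $0\le k\le\lceil\log_2(1/\lambda)\rceil$. An iteration solves polynomially many linear programs, and runs in time polynomial in the sizes of $G$ and of the rational selector $\gamma_i$. We claim no polynomial bound on the total running time. The size of $\gamma_i$ may grow with $i$. Moreover, $\kappa$ depends on an optimal strategy, and such strategies can require doubly exponentially small probabilities~\cite{CHI17}.

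\section{Termination for Approximation and Turn-based Games}

\noindent{\bf Termination for concurrent games.}
Running Algorithm~\ref{alg:lift} alongside value iteration gives a stopping test that does not require knowledge of $\kappa$.

\begin{theorem}\label{thm:stop}
For every concurrent safety game, the valuations $v_i$ of Algorithm~\ref{alg:lift} and $u_i$ of value iteration satisfy $v_i\le v^*\le u_i$, and both sequences converge monotonically to $v^*$. For every $\vare>0$, the test $\max_s(u_i(s)-v_i(s))\le\vare$ succeeds for some $i$. When it does, $u_i$ and $v_i$ are within $\vare$ of $v^*$, and $\overline{\gamma}_i$ is $\vare$-optimal.
\end{theorem}

\begin{proof}
The first sentence combines Lemma~\ref{lem:basic}(b) with Theorems~\ref{thm:mono} and~\ref{thm:conv}. The rest follows because $S$ is finite and $v_i=v^{\gamma_i}$.
\qed
\end{proof}

By determinacy~\cite{Eve57}, the value of $\Reach(T)$ for player~2 is $1-v^*$, so the same test serves for reachability games. The sequence $(u_i)$ can be replaced by any sequence that decreases to $v^*$. In particular, the reachability strategy improvement algorithm of~\cite{CdAH06} produces valuations $u_i'$ that increase to $1-v^*$. Taking $1-u_i'$ in place of $u_i$ gives the two-sided bounds in the form stated in~\cite{CdAH09}.

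\medskip\noindent{\bf Termination for turn-based games.}
In a turn-based game every matrix game has a single row or a single column, so $\gamma_0$ and the distributions in step~2.4 can be chosen deterministic. There are finitely many deterministic selectors, and by Theorem~\ref{thm:mono} the algorithm visits none of them twice. It therefore stops, and by Theorem~\ref{thm:opt} it returns an optimal strategy.

\end{document}
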